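\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{The Dirac particle on exactly solvable central backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the central static backgrounds with algebraic metric on which the massive Dirac equation can be solved by quadratures and hypergeometric functions, for generic energy, mass and angular parameter, whatever gauge and variables are used. They form three explicit classes. Among them, only the de Sitter and anti-de Sitter spacetimes have both a regular centre and a non-constant lapse.
\end{abstract}

\section{Introduction}

Exact solutions of the Dirac equation in a gravitational field are scarce, and each has been found by a device adapted to one metric. When these devices fail, one cannot tell whether no closed formula exists or whether a better gauge or variable has been overlooked.

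On spherically symmetric (central) static charts the problem reduces to two radial equations \cite{BW,C1}. Cot\u aescu solved them on the anti-de Sitter \cite{C1} and de Sitter \cite{C2} backgrounds, using a rotation of the radial functions that makes the Hamiltonian supersymmetric. De Sitter solutions had been given earlier by Otchik \cite{OT}. The known hypergeometric cases now include ultrastatic spaces of constant curvature \cite{C3}, de Sitter space in higher dimensions, the Nariai spacetime and the massless topological black hole \cite{LO1,LO2,LO3}. On a general central chart the problem has been reduced to a Riccati equation \cite{CVF}, which is solved there in the de Sitter case.

Limits to solvability are known in neighbouring problems. There are classifications of hypergeometric Schr\"odinger potentials \cite{NAT,COM}, and results on solvability by quadratures for Dirac potentials \cite{SP} and for Schwarzschild perturbations \cite{MEL}. The closest in spirit is Combot's classification of rational Schr\"odinger potentials \cite{COM}. We know of no result that delimits the solvable backgrounds of the massive Dirac field.

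Our aim is to extend the solution of Ref.~\cite{C2} to the largest possible family of algebraic backgrounds, and to prove that it is the largest. No ansatz is made. The gauge, the change of variable and the formula itself may depend arbitrarily on the quantum numbers, and hypergeometric functions may be nested to any depth. We find three classes, one of which contains a five-parameter family of metrics. On each of them the problem is solved by at most the rotation of Ref.~\cite{C2} and a rescaling. We also show that the Schwarzschild and Reissner--Nordstr\"om black holes, with any cosmological constant, are unsolvable at every angular momentum for generic energy and mass.

The second section fixes the notation and the meaning of solvability. In the third we prove that a closed formula forces a finite hidden symmetry of the radial problem. The solvable backgrounds and their solutions are obtained in Sec.~4.

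\section{Preliminaries}

In the special frame of Refs.~\cite{C1,C2} the line element is
\begin{equation}
ds^2=w^2\left[dt^2-dr^2-a^{-2}d\Omega^2\right].
\end{equation}
Here $w(r)$ is the lapse and $\rho=w/a$ is the area radius. In natural units, the radial functions ${\cal F}=(f^{(+)},f^{(-)})^T$ of energy $E$, mass $M$ and $\kappa=\pm(j+1/2)$ satisfy
\begin{equation}
\begin{pmatrix} Mw & -\frac{d}{dr}+\kappa a\\[2pt] \frac{d}{dr}+\kappa a & -Mw\end{pmatrix}{\cal F}=E{\cal F}.
\end{equation}
We write this independently of the radial coordinate, as
\begin{equation}\label{rad}
d{\cal F}=A{\cal F},\qquad A=\sum_{k=0}^2\lambda_k\,\omega_k\,\tau_k ,
\end{equation}
where
\begin{equation}
(\omega_k)=(dr,\;a\,dr,\;w\,dr),\quad (\lambda_k)=(iE,\kappa,M),\quad (\tau_k)=(\sigma_2,-\sigma_3,\sigma_1).
\end{equation}
The $\tau_k$ anticommute, so $A^2$ is the scalar quadratic differential
\begin{equation}
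Q=\lambda_0^2\omega_0^2+\lambda_1^2\omega_1^2+\lambda_2^2\omega_2^2 .
\end{equation}
We regard $\kappa$ as a free parameter, as it is in the formulas of Ref.~\cite{C2}. Fixed values of $\kappa$ are treated in Sec.~4.

A background is \emph{algebraic} if its metric coefficients are algebraic functions of some radial coordinate. For de Sitter space and the usual black holes this coordinate is $\rho$. If $a$ and $w$ are both constant, Eq.~(\ref{rad}) is solved by exponentials, and we set this case aside until Sec.~4. Otherwise, the smallest field that contains $\C$, $a$, $w$ and is closed under $d/dr$ is the function field of a compact Riemann surface $X$. The $\omega_k$ are meromorphic forms on $X$ and span a space $V$ of dimension $2$ or $3$. A \emph{pole of $V$} is a pole of some $\omega_k$.

A \emph{hypergeometric system} is a system
\begin{equation}\label{hyp}
d\Psi=B\Psi,\qquad B=\frac{B_0+zB_1}{D(z)}\,dz,\qquad \deg D\le 3,
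\end{equation}
with constant traceless $2\times2$ matrices $B_0$, $B_1$. Whenever a polynomial is specified by a bound on its degree, we count its missing roots at infinity. Thus $D$ has three roots on the Riemann sphere. At each root, $B$ has a pole of order at most the multiplicity, and elsewhere $B$ is regular. The form (\ref{hyp}) is preserved by M\"obius transformations.

These systems describe exactly the classical special functions. Move a root to infinity, so that $\deg D\le2$, and choose a basis in which
$B_0+zB_1=\left(\begin{smallmatrix}b_1&b_2\\ b_3&-b_1\end{smallmatrix}\right)$
has constant $b_2$. If $b_2=0$ the system is solved by quadratures. Otherwise the first component $\psi$ determines the second and satisfies
\begin{equation}\label{second}
D\,(D\psi')'=(b_1^2+b_2b_3+Db_1')\,\psi .
\end{equation}
This is Gauss's equation if the roots are distinct, and one of its confluent forms (Whittaker, Bessel, Weber, Airy or elementary) if they are not \cite{NU}. Conversely, all these equations have the normal form $\varphi''=p\varphi/D^2$ with $\deg p\le 2$ and $\deg D\le2$. For a suitable constant $c$, the vector $D^{-1/2}(\varphi,\,D\varphi'+cz\varphi)^T$ then satisfies a system (\ref{hyp}).

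A function has \emph{closed form} if it is obtained from meromorphic functions on $X$ by finitely many of the following operations: arithmetic, differentiation, solution of algebraic equations, integration, exponentiation, and substitution of a function already constructed for $z$ in a solution of any system (\ref{hyp}). The radial problem is \emph{solvable} at $\lambda$ if it has a non-zero solution of closed form. By reduction of order, all its solutions then have closed form.

A property holds for \emph{generic} $\lambda$ if it holds outside the zero sets of countably many non-zero polynomials. These zero sets meet the real $(E,\kappa,M)$-space in a set of measure zero. We need three such properties.
\begin{itemize}
\item[(R1)] All $\lambda_k\ne0$. If $\dim V=2$ and $\sum c_k\omega_k=0$ is the linear relation, then $\sum c_k^2/\lambda_k^2\neq0$.
\item[(R2)] At each pole of $V$ the leading coefficient of $A$ is not nilpotent. Hence $y=\sqrt Q$ is a meromorphic form near the pole, with the same pole order as $A$.
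\item[(R3)] No rational linear combination of the residues of $y$ at these poles is a non-zero rational number.
\end{itemize}
The first two exclude zeros of homogeneous polynomials. The third is generic because the residues are algebraic functions of $\lambda$, homogeneous of degree one, so that no combination of them is a non-zero constant.

We use the following facts of Picard--Vessiot theory \cite[Ch.~1]{PS}. The Galois group of a linear system is an algebraic group and obeys the Galois correspondence. Its dimension is the transcendence degree of the extension generated by a fundamental matrix, and it is connected if the base field is algebraically closed. Its Lie algebra consists of the derivations of the extension that vanish on the base field and commute with $d/dr$.

\section{The hidden symmetry of the radial problem}

In this section $\lambda$ satisfies (R1)--(R3). We work on finite coverings $Y\to X$, possibly branched, and keep the symbol $A$ for the pullback. Properties (R2) and (R3) persist on $Y$.

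Everything rests on one local formula. Near a point of $Y$, with local coordinate $x$, there is a holomorphic invertible matrix $P$ such that $P^{-1}AP-y\sigma_3$ is holomorphic. At a pole this follows from (R2). At a regular point we take $P=1$ and replace $y$ by $0$. Let $g\neq0$ be a meromorphic matrix or column satisfying $dg=Ag-gC$, where $C$ is a meromorphic matrix or scalar form. Write $g=x^nPh$, with $h$ holomorphic and $h(0)\neq0$. Then
\begin{equation}\label{loc}
\Big(y\sigma_3-n\frac{dx}{x}\Big)h-hC\quad\text{is holomorphic.}
\end{equation}

\begin{lemma}\label{L1}
{\rm(a)} If $A$ and $\tilde A$ are the pullbacks of the radial matrix by two coverings $Y\to X$, every meromorphic solution of $dg=Ag-g\tilde A$ is constant.

{\rm(b)} The Galois group of (\ref{rad}) over the algebraic closure $L_0$ of $\C(X)$ is $SL(2,\C)$.
\end{lemma}

\begin{proof}
(a) Use (\ref{loc}) with $C=\tilde A$, and multiply on the right by the matrix $\tilde P$ that belongs to $\tilde A$. An entry of $h\tilde P$ that does not vanish at $x=0$ gives $n=\pm\res y\pm\res\tilde y$. By (R3), $n=0$. So $g$ has no poles on the compact surface $Y$, and is constant.

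(b) A proper connected subgroup of $SL(2,\C)$ fixes a line. In that case there is a solution ${\cal F}=e^{\int\eta}v$, with $\eta$ and $v$ meromorphic on some $Y$, where $v=(0,1)^T$ or $v=(1,\chi)^T$. Now (\ref{loc}) with $C=\eta$ gives $n=\pm\res y-\res\eta$ at each point. Summing over $Y$, the residue theorem and (R3) give $\sum n=0$. Since $-n\geq0$ is the pole order of $v$, the vector $v$ is constant.

Hence $v$ is a common eigenvector of all the values of $A$. If $\dim V=3$, these values span all traceless matrices. If $\dim V=2$, they span the plane orthogonal, for the trace form, to $\sum (c_k/\lambda_k)\tau_k$. Such a plane has a common eigenvector only if this matrix is nilpotent, which (R1) excludes. Both cases are impossible.
\end{proof}

Next we reduce an arbitrary closed formula to one algebraic change of variable. The first half of the proof is the usual Goursat argument \cite{SI,KA}. The second half is in the spirit of the differential proofs of Ax--Schanuel theorems \cite{BCFN}.

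\begin{lemma}\label{L2}
If the radial problem is solvable at $\lambda$, there are a system (\ref{hyp}), a non-constant $z\in L_0$ and a matrix $g\in SL(2,L_0)$ such that
\begin{equation}\label{gauge}
dg=Ag-g\,z^*B .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be a unimodular fundamental matrix of (\ref{rad}). Its entries lie in the last field of a tower $L_0\subset L_1\subset\dots$ of algebraically closed differential fields with constants $\C$. Here $L_{i+1}$ is the algebraic closure of a Picard--Vessiot extension $K_i$ of $L_i$ with connected group $H_i$. Each $K_i$ is generated by an integral, by an exponential, or by a unimodular fundamental matrix $\Psi(z)$ of a system (\ref{hyp}) with $z\in L_i$.

Choose the first $i$ for which $L_{i+1}(\Phi)$ has transcendence degree less than $3$ over $L_{i+1}$. By Lemma~\ref{L1}, the group of (\ref{rad}) is $SL(2,\C)$ over $L_0,\dots,L_i$. The group of $K_i(\Phi)$ over $L_i$ is a connected subgroup of $SL(2,\C)\times H_i$ that projects onto both factors. The kernel of the second projection is normal in $SL(2,\C)$ and has dimension less than $3$, so it is finite. Thus $H_i$ is not solvable, the step is hypergeometric, and $H_i=SL(2,\C)$.

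Both projections are then isogenies onto a simply connected group, hence isomorphisms. Algebraic automorphisms of $SL(2,\C)$ are inner. After multiplying $\Psi$ on the right by a constant matrix, $g=\Phi\Psi(z)^{-1}$ is therefore invariant. This gives (\ref{gauge}) with $z$ and $g$ defined over $L_i$.

It remains to show that if $z$ and $g$ are defined over $L_m$, with $1\le m\le i$, then they are defined over $L_{m-1}$. The Lie algebra of $H_{m-1}$ is spanned by generators of one-dimensional algebraic subgroups. Let $\delta$ be such a generator, extended to a derivation of $L_m$. It commutes with $\partial=d/dr$ and annihilates $L_{m-1}$. Write $A={\cal A}\,dr$ and $B=b(z)\,dz$, and put
\[
T=\delta g+g\,b(z)\,\delta z .
\]
From $\partial g={\cal A}g-g\,b\,\partial z$ and $\delta{\cal A}=0$ we obtain $\partial T={\cal A}T-T\,b\,\partial z$. Hence $\Phi^{-1}Tg^{-1}\Phi$ is a constant traceless matrix. Since $Tg^{-1}$ is defined over $L_m$, this constant matrix commutes with the Galois group $SL(2,\C)$, so it vanishes. Therefore $T=0$, that is,
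\[
\delta(g^{-1})=b(z)\,\delta z\;g^{-1}.
\]

Suppose that $\delta z\neq0$. The field ${\bf k}=\ker\delta$ contains the fixed field of a one-dimensional subgroup, so $L_m$ is algebraic over ${\bf k}(z)$ and $\delta/\delta z=d/dz$. Then $g^{-1}$ is a fundamental matrix of (\ref{hyp}) that is algebraic over ${\bf k}(z)$. Only a finitely generated subfield of ${\bf k}$ is involved, and it embeds in $\C$ with the coefficients of $B$ fixed. So all the solutions of (\ref{hyp}) are algebraic, contrary to $H_i=SL(2,\C)$.

Thus $\delta z=0$ and $\delta g=0$ for every $\delta$. The coefficients of the minimal polynomials over $K_{m-1}$ of $z$ and of the entries of $g$ are then annihilated by the Lie algebra of the connected group $H_{m-1}$. They belong to $L_{m-1}$, which is algebraically closed. This completes the descent.
\end{proof}

The gauge in (\ref{gauge}) is still unknown, but Lemma~\ref{L1} makes it rigid. We use this to pass to a quotient curve, as is customary for rank-two local systems \cite{CS}.

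\begin{lemma}\label{L3}
If the radial problem is solvable at $\lambda$, there is a finite group $G$ of automorphisms of $X$ with the following properties.

{\rm(a)} For $\gamma\in G$, $\gamma^*A=c_\gamma Ac_\gamma^{-1}$ with a constant matrix $c_\gamma$. In particular, $Q$ descends to $S=X/G$.

{\rm(b)} $S$ is a sphere. Let $m(s)\geq0$ be the least integer such that $Q$, regarded on $S$, has a pole of order at most $2m(s)$ at $s$, and such that $m(s)\ge1$ if $s$ is a branch point of $X\to S$. Then
\begin{equation}\label{three}
\sum_{s\in S}m(s)\le3 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a covering $Y\to X$ on which $z$ and $g$ are meromorphic and for which $z:Y\to\mathbb P^1$ is Galois, with group $\Gamma$. For $\gamma\in\Gamma$, the matrix $c_\gamma=(\gamma^*g)g^{-1}$ satisfies $dc_\gamma=(\gamma^*A)c_\gamma-c_\gamma A$. It is constant by Lemma~\ref{L1}(a).

The entries of $A$ span $V$, so $\Gamma$ preserves $V$. The field $\C(X)$ is generated by the ratios of elements of $V$ and the operations $u\mapsto du/\omega$ with $0\neq\omega\in V$. Hence $\Gamma$ acts on $X$, and an element that fixes $V$ pointwise acts trivially. Let $G$ be the image of $\Gamma$ in the automorphism group of $X$. This proves (a). We also obtain a non-constant map $\pi:\mathbb P^1\to S$, so $S$ is a sphere.

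Regard $Q$ on $\mathbb P^1$. Let $z_0$ be a root of $D$ of multiplicity $\mu\ge0$, where $\mu=0$ means that it is not a root. Take a point of $Y$ above $z_0$, with ramification index $e$, and apply (\ref{loc}) with $C=z^*B$.

If $\mu=0$, then $C$ is holomorphic, and so is $\pm y-n\,dx/x$. By (R3), $n=0$. Thus $A$ is regular at the point, and $g$ is holomorphic and invertible there. For $\gamma$ in the stabilizer of the point, evaluation there gives $c_\gamma=1$. So the stabilizer acts trivially on $X$, and $A$ descends to a holomorphic form near $z_0$.

If $\mu\ge1$, then $C$ has a pole of order at most $e(\mu-1)+1$. The same bound holds for $A$, since otherwise the leading term of $y\sigma_3h$ could not cancel in (\ref{loc}). A quadratic differential with a pole of order $k$ pulls back to one with a pole of order $e(k-2)+2$. In both cases, therefore, $Q$ has at $z_0$ a pole of order at most $2\mu$.

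Suppose now that (\ref{three}) fails. Then $S$ carries a non-zero quadratic differential $\Theta$ with poles of order at most $m(s)$. Let $\pi(z_0)=s$, now with $e$ the ramification index of $\pi$, and put $m=m(s)$. The pole order of $\pi^*\Theta$ at $z_0$ is at most $e(m-2)+2$. We claim that this is at most $\mu$.

The claim is clear for $m=0$, and for $m=1$ with $e\geq2$. Let $m=e=1$. If $\mu$ were zero, $Q$ would be regular at $s$. Moreover $X\to S$ would be unbranched above $s$, because the stabilizer considered above acts trivially on $X$. This contradicts $m=1$. Finally, for $m\ge2$ the pole of $Q$ at $s$ has order at least $2m-1$. Hence $2\mu\ge e(2m-3)+2$, which gives $\mu>e(m-2)+1$.

So $\pi^*\Theta$ has at most three poles, counted with multiplicity. This is impossible for a non-zero quadratic differential on the sphere.
\end{proof}

The group $G$ might depend on $\lambda$ and mix the three forms. We exclude this at the cost of countably many further homogeneous polynomial conditions on $\lambda$, which depend only on the background.

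\begin{lemma}\label{L4}
Suppose that $V$ is not the span of $dx$ and $x\,dx$ for a coordinate $x$ on a sphere $X$. Then, for generic $\lambda$, every $\gamma\in G$ satisfies $\gamma^*\omega_k=\pm\omega_k$ for $k=0,1,2$.
\end{lemma}

\begin{proof}
The invariance of $Q$ reads $\sum\lambda_k^2(\gamma^*\omega_k^2-\omega_k^2)=0$. For a fixed $\gamma$, either all three brackets vanish or this is a non-trivial condition on $\lambda$. It therefore suffices to confine $G$ to a countable set of automorphisms that is independent of $\lambda$.

The group $G$ preserves the poles of $V$, and $V$ has a pole if $X$ has genus at most one. Only finitely many automorphisms preserve these poles, unless $X$ is a sphere and there are one or two of them.

Let the poles be $x=0$ and $x=\infty$. Suppose that $G$ contains an inversion $x\mapsto c/x$. It exchanges the poles, which must be multiple because $\dim V\geq2$. Their common image in $S$ then has $m\ge2$. The fixed points of the inversions in $G$ give two further branch points, contrary to (\ref{three}). So $G$ consists of multiplications by roots of unity, which form a countable set.

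Let the only pole be $x=\infty$. The $\omega_k/dx$ are polynomials, of maximal degree $d\ge2$ by hypothesis. A non-trivial $G$ is generated by a rotation of order $n\geq2$ about a point $x_0$. This point gives a branch point, so $m\le 2$ at the image of infinity. There $Q$ has a pole of order $2+(2d+2)/n$, whence $n\ge d+1\ge3$.

By invariance, $(x-x_0)^k$ can occur in $Q/dx^2$ only if $n$ divides $k+2$. The exponent $2d$ occurs, so $2d-1$ and $2d-2$ do not. Writing $Q/dx^2=Q_0x^{2d}+Q_1x^{2d-1}+Q_2x^{2d-2}+\dots$, we get
\[
Q_1=-2d\,x_0Q_0,\qquad 4d\,Q_0Q_2=(2d-1)Q_1^2 .
\]
The $Q_l$ are linear forms in the $\lambda_k^2$, and $Q_0\ne0$. If the second relation is not an identity in $\lambda$, it fails generically and $G$ is trivial. If it is an identity, then $Q_0$ divides $Q_1$ and $x_0$ is independent of $\lambda$. Again $G$ lies in a fixed countable set.
\end{proof}

\section{Solutions}

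We can now state the result.

\begin{theorem}
For an algebraic central static background the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] The radial problem is solvable for a set of real $(E,\kappa,M)$ of positive measure.
\item[{\rm(ii)}] It is solvable for all complex $(E,\kappa,M)$.
\item[{\rm(iii)}] In some radial variable $z$, possibly complex,
\begin{equation}\label{forms}
\omega_k^2=\frac{q_k(z)}{D(z)^2}\,dz^2,\qquad \deg q_k\le2,\quad\deg D\le3,
\end{equation}
and the polynomials belong to one of three classes:
\begin{itemize}
\item[{\rm I.}] $D=l_0l_1l_2$ has three distinct roots, and $q_k\propto D/l_k$;
\item[{\rm II.}] every $q_k$ is a square;
\item[{\rm III.}] two of the $q_k$ are proportional, and every $q_k$ is a square or a divisor of $D$.
\end{itemize}
\end{itemize}
Suppose that {\rm(iii)} fails and that, at every pole of $\omega_1$ on $X$, one of $\omega_0$, $\omega_2$ has a pole of higher order. Then, for each fixed $\kappa\ne0$, the problem is unsolvable for generic $(E,M)$.
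\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and choose a generic $\lambda$ at which the problem is solvable. The case of constant $a$ and $w$, and the case excepted in Lemma~\ref{L4}, belong to class II with $D=1$. Otherwise Lemma~\ref{L4} shows that each $\omega_k^2$ descends to the sphere $S$.

The pole order of $\omega_k^2$ at $s$ is at most $2m(s)$. Below a pole of $V$ this holds because $\omega_k^2/Q$ is finite, by (R2). Elsewhere $\omega_k^2$ has at most a simple pole, and only at a branch point. Let $z$ now be a coordinate on $S$. By (\ref{three}) we can choose $D$ with a root of multiplicity at least $m(s)$ at each $s$. This gives (\ref{forms}).

At a simple root of $q_k$ the differential $\omega_k^2$ has odd order. Such a point is a branch point of $X\to S$, hence a root of $D$. So every $q_k$ is a square or divides $D$. If two of them are proportional we are in class III, and if all are squares we are in class II.

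In the remaining case, no $\gamma\in G$ reverses exactly one of the forms. Indeed, if $\dim V=3$, conjugation by $c_\gamma$ multiplies each $\tau_k$ by the corresponding sign, and it fixes the scalar $\tau_0\tau_1\tau_2$. If $\dim V=2$, the linear relation involves all three forms, so the three signs are equal.

Since $G$ acts faithfully by signs, the stabilizer of a point above a branch point has order two. Its generator reverses $\omega_k$ exactly when $q_k$ has a simple root at the branch point. Hence a simple root of one $q_k$ is a simple root of another. Take a $q_k$ with distinct roots $e_1,e_2$. A second one has the roots $e_1,e_3$, with $e_3\neq e_1,e_2$, because the two are not proportional. The third must then have the roots $e_2,e_3$. This is class I, and (iii) is proved.

Now assume (iii) and let $\lambda$ be arbitrary. In class II, Eq.~(\ref{rad}) is already of the form (\ref{hyp}). The other classes will be reduced to
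\begin{equation}\label{mixed}
A=\begin{pmatrix} l& \beta_+\sqrt{l_1l_2}\\ \beta_-\sqrt{l_1l_2}&-l\end{pmatrix}\frac{dz}{D},\qquad D=l_1l_2l_3,
\end{equation}
where $l,l_1,l_2,l_3$ have degree at most one and $\beta_\pm$ are constants. Put ${\cal F}={\rm diag}(u,u^{-1})\Psi$ with $u=(l_1/l_2)^{1/4}$. The off-diagonal entries in (\ref{mixed}) become $\beta_+l_2$ and $\beta_-l_1$. The diagonal ones change by a constant multiple of $l_3$, since $du/u\propto dz/(l_1l_2)$. Thus $\Psi$ satisfies a hypergeometric system.

In class I, a M\"obius transformation followed by $z=-\sinh^2\xi$ turns the forms into constant multiples of $d\xi$, $d\xi/\sinh\xi$ and $d\xi/\cosh\xi$. Absorb the constants in $E,\kappa,M$. The rotation $\hat{\cal F}=e^{\xi\sigma_2/2}{\cal F}$ of Ref.~\cite{C2} gives
\begin{equation}
\hat A=\left[\left(iE+\tfrac12\right)\sigma_2+(M-i\kappa)\sigma_1-(\kappa\coth\xi+iM\tanh\xi)\,\sigma_3\right]d\xi .
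\end{equation}
This has the form (\ref{mixed}) with $l_1l_2=D=z(z-1)$, because
\[
d\xi=\frac{dz}{2\sqrt{z(z-1)}},\qquad \coth\xi\,d\xi=\frac{dz}{2z},\qquad \tanh\xi\,d\xi=\frac{dz}{2(z-1)} .
\]

In class III we have $A=(\sqrt q\,T+\sqrt{\tilde q}\,\tilde T)\,dz/D$, with constant anticommuting traceless matrices $T$ and $\tilde T$. If $q\propto\tilde q$, or if one matrix is nilpotent, the system is triangular in a constant basis and is solved by quadratures. Otherwise there are three possibilities. If both polynomials are squares, we are in class II. If only $\tilde q$ is a square, diagonalizing $\tilde T$ gives (\ref{mixed}). If neither is a square, $D$ has three distinct roots and the system is conjugate to one of class I with one $\lambda_k$ equal to zero. This proves (ii).

Finally, fix $\kappa\neq0$. All the conditions used in Sec.~3, except (R3), exclude zeros of homogeneous polynomials, so they hold for generic $(E,M)$. Under the last hypothesis of the theorem, near each pole of $V$,
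\[
y=\sum_{n\geq0}\binom{1/2}{n}\kappa^{2n}\omega_1^{2n}\left(M^2\omega_2^2-E^2\omega_0^2\right)^{1/2-n}.
\]
Finitely many terms contribute to the residue. The $n$th is homogeneous in $(E,M)$ of degree $1-2n\neq0$. No combination of residues is therefore a non-zero constant, and (R3) also holds for generic $(E,M)$. Solvability at such a point would imply (iii), as above.
\end{proof}

The radial functions follow from Eq.~(\ref{second}). For distinct roots, take $D=z(1-z)$ and let $\pm s_0$, $\pm s_1$ be the eigenvalues of the residues of $B$ at $0$ and $1$. With $s_\infty=b_1'$,
\begin{equation}\label{sol}
\psi=z^{s_0}(1-z)^{s_1}\,{}_2F_1(s_0+s_1+s_\infty,\;s_0+s_1-s_\infty+1;\;2s_0+1;\;z).
\end{equation}
For $2s_0\notin\mathbb Z$, a second solution is obtained by reversing $s_0$.

Let us write down the metrics, up to a rescaling of $t$. In class I, both $w^2=q_2/q_0$ and $\rho^2=q_2/q_1$ are M\"obius functions of $z$. Taking $z=\rho^2$ we find
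\begin{equation}\label{I}
ds^2=f\,dt^2-\frac{d\rho^2}{f}-\rho^2d\Omega^2,\qquad f=c-h\rho^2,\quad ch\ne0 .
\end{equation}
For $c=1$ these are the de Sitter and anti-de Sitter metrics. The other values of $c$ give their conical versions and, for $c<0$, a black hole.

In class II with non-constant $\rho$ we may take $z=\rho$. This gives the five-parameter family
\begin{equation}\label{II}
ds^2=\rho^2\left[\frac{dt^2}{(\alpha+\beta\rho)^2}-\frac{d\rho^2}{D(\rho)^2}-d\Omega^2\right],
\end{equation}
where $D$ is any real polynomial of degree at most three. If $D$ has three distinct finite roots $\rho_*$, the exponents in (\ref{sol}) are given by
\[
s_*^2=\frac{\kappa^2+M^2\rho_*^2-E^2(\alpha+\beta\rho_*)^2}{D'(\rho_*)^2}.
\]
The choice $\alpha=m$, $\beta=1$, $D=\rho-m$ agrees with the Schwarzschild metric to first order in $m/\rho$. Its radial system is of the familiar Dirac--Coulomb type.

In class III one of $\rho$, $w$, $w/\rho$ is constant. The Nariai spacetime ($z=\tanh r$) and the Einstein static universe ($z=\cos r$) are examples. When two forms are proportional the problem is a one-dimensional Dirac equation, and known solvable potentials \cite{AL,IS} reappear.

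In classes II and III the forms are linearly dependent, so that
\begin{equation}\label{lin}
c_0+c_1a+c_2w=0
\end{equation}
with constants not all zero. This has three immediate consequences. In the first two, ``solvable'' refers to the equivalent conditions (i)--(iii).

\begin{corollary}
A solvable algebraic background with a regular centre and a non-constant lapse is de Sitter or anti-de Sitter.
\end{corollary}

\begin{proof}
At the centre $a\to\infty$ while $w$ stays finite. So (\ref{lin}) would force $c_1=0$ and a constant lapse. The metric is therefore (\ref{I}), and regularity requires $c=1$.
\end{proof}

\begin{corollary}
A solvable algebraic background with non-constant $\rho$ and a horizon of finite non-zero area has the metric (\ref{I}).
\end{corollary}

\begin{proof}
At the horizon $w$ and $a$ tend to zero. So (\ref{lin}) would force $c_0=0$ and a constant $\rho$.
\end{proof}

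\begin{corollary}
Consider the metric $f\,dt^2-d\rho^2/f-\rho^2d\Omega^2$ with
\[
f=1-\frac{2m}{\rho}+\frac{e^2}{\rho^2}-h\rho^2,\qquad (m,e)\neq(0,0).
\]
For every $j$, the radial problem is unsolvable for generic $(E,M)$.
\end{corollary}

\begin{proof}
The metric is not of the form (\ref{I}). Relation (\ref{lin}) would give $f=c_0^2\rho^2/(c_1+c_2\rho)^2$, which has no pole at $\rho=0$. So (iii) fails. The form $\omega_1=d\rho/\sqrt{\rho^2f}$ has poles only above the multiple zeros of $f$ and, if $h=0$, above $\rho=\infty$. At these points $\omega_0/\omega_1=\rho/\sqrt f$ is infinite, so the last part of the theorem applies.
\end{proof}

\section{Comments}

The de Sitter solution of Ref.~\cite{C2} belongs to the only class in which the three forms $\omega_k$ are linearly independent. Its solvability comes from a group $\mathbb Z_2\times\mathbb Z_2$ that reverses these forms in pairs and leaves three singular points on the quotient. In all three classes the variable $z$ can be chosen independently of $E$, $\kappa$ and $M$. Nothing is gained by more elaborate transformations.

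The same radial system arises in higher dimensions and for other transverse sections, with $\kappa$ determined by the Dirac operator of the section \cite{LO2}. The classification therefore applies there as well. For the Lifshitz black hole of Ref.~\cite{LO4}, where $w^2\propto\rho^2(\rho^2-1)$, exact solutions were found only for $M=0$ or $\kappa=0$. Corollary 2 shows that no closed formula covers the general case.

The result has definite limits. It assumes an algebraic metric, it allows closed forms on exceptional sets of parameters, and it says nothing against solutions in Heun functions or series. At a regular centre the residue of $y$ is $\pm\kappa$, so integer $\kappa$ violates (R3). For such backgrounds we have classified the cases that are solvable with $\kappa$ as a free parameter, as in Ref.~\cite{C2}. Whether Corollary 1 remains true when solvability is required only at integer $\kappa$ is left open.

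\end{document}
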